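\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title[Closed geodesics without the curve shortening flow]{Closed geodesics on
reversible Finsler 2-spheres without the curve shortening flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C22, 58E10}
\keywords{Closed geodesics, reversible Finsler metrics, state sums,
Lusternik-Schnirelmann theory}

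\begin{abstract}
We give short proofs of two theorems of De Philippis, Marini, Mazzucchelli and
Suhr: a reversible Finsler 2-sphere carries three simple closed geodesics, and
infinitely many closed geodesics. The curve shortening flow is replaced by a count
modulo 2 of the ways of resolving the self-intersections of a loop. The proof of
the second theorem needs neither Franks' theorem nor the iteration theory of local
homology.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two classical results describe the closed geodesics of a Riemannian 2-sphere. At
least three of them are simple, by Lusternik-Schnirelmann \cite{LS}, and there are
infinitely many altogether, by Bangert \cite{Ban} combined with Franks \cite{Fra}
or Hingston \cite{Hin93}. These proofs of the second result start from the first
one, whose difficulty is notorious: whole families of embedded circles have to be
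shortened while staying embedded. This can be achieved by delicate cut-and-paste
constructions \cite{Bal,HS}, or by Grayson's theorem on the curve shortening flow
\cite{Gra}.

A reversible Finsler metric on $S^2$ is a function $F:\mathrm TS^2\to[0,\infty)$
that is a norm on each tangent plane and, away from the zero-section, is smooth
with $(F^2)_{vv}$ positive definite. De Philippis, Marini, Mazzucchelli and Suhr
\cite{DMMS} established both results for such metrics. They rely on the flow of
Angenent \cite{Ang90} and Oaks \cite{Oak}, on new a priori estimates for it, and on
the behavior of Morse indices and local homology under iteration. Later approaches
to the existence of infinitely many closed geodesics go through holomorphic curves
\cite{CHHL,Alb} or, for Riemannian spheres of any dimension, through the filtered
equivariant topology of the loop space \cite{OAI,CDZ}. They prove more, at a higher
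cost. Here we prove the two theorems of \cite{DMMS} with classical tools only.

\subsection{Resolutions of self-intersections}
We never shorten a curve while keeping it embedded. Instead, we run the min-max
among arbitrary loops, and show that it cannot avoid the simple ones.

Let $\LL$ be the space of loops without symmetries, taken up to rotation and
reversal of the parameter, and let $\LL^{<a}$ be the subset where the energy is
less than $a^2$. A loop is \textbf{weakly simple} if it is a uniform limit of
embedded loops. The two checkerboard colorings of the complement of a loop define a
class $\lambda\in H^1(\LL,\LL^{<\rho};\Z_2)$, where $\rho>0$ is small (see
Sections~\ref{ss:loops} and~\ref{ss:lambda}).

\begin{thm}\label{t:transfer}
Let $p\in\{1,2,3\}$ and $a>\rho$. If $\lambda^p$ is non-zero on $\LL^{<a}$, then it
is non-zero on every open subset of $\LL$ that contains $\LL^{<\rho}$ and all the
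weakly simple loops of $\LL^{<a}$.
\end{thm}

The closest earlier work is due to Chambers-Liokumovich \cite{CL14,CL19}. They
follow the resolutions of a one-parameter family of loops through the Reidemeister
moves, and deduce that the Birkhoff width of a Riemannian 2-sphere is the length of
a simple closed geodesic. Our observation is that the sum modulo 2 of all the
resolutions is a specialization of Kauffman's bracket \cite{Kau}, and for this
reason varies continuously across arbitrary isolated singularities. Families with
several parameters can thus be treated without classifying their singularities.

\subsection{The two multiplicity theorems}
The following statements are Theorems~1.3 and~1.5 of \cite{DMMS}. The local
homology of a closed geodesic $\gamma$ of length $\ell$ is
$C_*(\gamma)=H_*(\Lambda^{<\ell}\cup\{\gamma\},\Lambda^{<\ell};\Z_2)$, where
$\Lambda$ is the free loop space.

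\begin{thm}\label{t:LS}
A reversible Finsler 2-sphere carries at least three geometrically distinct simple
closed geodesics. Moreover:
\begin{itemize}
\item[(i)] If all simple closed geodesics have the same length, then every geodesic
is simple closed and has that length.
\item[(ii)] If the simple closed geodesics have exactly two lengths, then those of
one of the two lengths cover $S^2$.
\item[(iii)] If each compact interval contains the lengths of only finitely many
simple closed geodesics, then there are simple closed geodesics
$\gamma_1,\gamma_2,\gamma_3$ of strictly increasing lengths with
$C_p(\gamma_p)\neq0$ for $p=1,2,3$.
\end{itemize}
\end{thm}

\begin{thm}\label{t:infinite}
A reversible Finsler 2-sphere carries infinitely many geometrically distinct closed
geodesics.
\end{thm}

For Theorem~\ref{t:infinite} we keep the division into cases of Birkhoff \cite{Bir}
and Bangert \cite{Ban}, and shorten the two hard ones. A simple closed geodesic
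without conjugate points is handled by a single argument, which comes down to the
simple connectivity of a square. For a Birkhoff map without twist, we work with
$\gamma_1$ rather than $\gamma_3$, as in Hingston's second paper \cite{Hin97}, and
obtain the case of her theorem that we need from a degree count.

Apart from textbook material in topology, semialgebraic geometry and the calculus of
variations, we only quote the Palais-Smale condition for the energy and the
Poincar\'e-Birkhoff theorem. The properties of the curve shortening flow
\cite[Theorem~1.2]{DMMS} are neither used nor reproved.

\subsection{Organization of the paper}
Section~\ref{s:resolutions} studies the sum of the resolutions of a loop.
Theorems~\ref{t:transfer} and~\ref{t:LS} are proved in Section~\ref{s:simple}.
Section~\ref{s:polygons} collects what we need on polygons and conjugate points, and
Section~\ref{s:infinite} contains the proof of Theorem~\ref{t:infinite}.

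\section{The sum of the resolutions of a loop}\label{s:resolutions}

\subsection{The loop space}\label{ss:loops}
Let $S^1=\R/\Z$, let $S^2\subset\R^3$ be the unit sphere, and let
$\Lambda=W^{1,2}(S^1,S^2)$. The length $L(\gamma)=\int F(\gamma,\dot\gamma)$ and
the energy $E(\gamma)=\int F(\gamma,\dot\gamma)^2$ satisfy $L^2\leq E$, with
equality for loops of constant speed. For any set $\UU$ of loops we write
$\UU^{<a}=\UU\cap\{E<a^2\}$. Homology and cohomology are singular, with
coefficients in $\Z_2$.

The group $O(2)$ acts on $\Lambda$ by rotating and reversing the parameter, and
preserves $E$. With respect to the standard Riemannian metric of $\Lambda$, which is
complete and invariant, $E$ has a locally Lipschitz gradient and satisfies the
Palais-Smale condition; its non-constant critical points are the closed geodesics
\cite{Mer}. The maps $\phi_t$, $t\geq0$, of the anti-gradient flow are equivariant
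and injective. Hence they preserve the open set $\Lambda_*$ of loops with trivial
isotropy, and descend to
\[
\LL:=\Lambda_*/O(2).
\]
By the slice theorem, $\Lambda_*\to\LL$ is a principal bundle. In particular $\LL$
is a metrizable ANR, and its open subsets have the homotopy type of CW complexes.
We denote by $\WW\subset\LL$ the set of weakly simple loops.

\begin{lem}\label{l:simple}
A weakly simple closed geodesic is simple.
\end{lem}

\begin{proof}
By reversibility, tangent geodesics have the same image, and a geodesic never
retraces itself backwards. A non-simple closed geodesic therefore either crosses
itself transversely, or is an iterate of a simple one. In the first case, all
uniformly close loops intersect themselves. In the second case they wind at least
twice around an annulus, and again cannot be embedded.
\end{proof}

\subsection{The state sum}
A finite system of loops and arcs is \textbf{generic} if it is smoothly immersed and
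its only multiple points are transverse double points. At a double point, there are
two ways to rejoin the four half-branches in pairs without crossing. A
\textbf{state} is a choice of one of them at every double point. A
\textbf{resolution} of a generic loop $\gamma$ is a state that produces a single
closed curve $\tau$. We keep the corners of $\tau$ and parametrize it with constant
speed. Thus
\[
\tau\in\WW,\qquad E(\tau)=L(\gamma)^2,
\]
and $\tau$ and $\gamma$ define the same 1-cycle modulo 2.

\begin{lem}\label{l:bracket}
Let $A$ be a generic system of arcs in a disk, with prescribed distinct endpoints on
the boundary, and let $\mu$ be a pairing of these endpoints. The parity of the number
of states of $A$ that have no closed component and induce $\mu$ depends only on
$\mu$ and on the way $A$ pairs the endpoints. In particular, every generic loop has
an odd number of resolutions.
\end{lem}

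\begin{proof}
This is Kauffman's computation \cite{Kau}. Two systems with the same pairing are
homotopic relative to their endpoints, so they differ by isotopies and planar
Reidemeister moves. We check invariance under these moves, allowing the systems to
contain loops as well. Of the two choices at a kink, one creates a closed component
and the other removes the kink. Of the four choices at a bigon, one creates a closed
component, two give isotopic pictures and cancel, and the last one removes the
bigon. In the third move a strand slides over a double point. After either choice at
that point, the pictures before and after the move differ by an isotopy or by two
moves of the second kind.

For the last assertion, remove from $S^2$ a small disk around a simple point of the
loop, and compare the remaining arc with an embedded one.
\end{proof}

\subsection{Continuity}
Fix $n\geq4$, and let $V_n$ be the space of nowhere vanishing trigonometric
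polynomials $P:S^1\to\R^3$ of degree at most $n$. Set $\gamma_P=P/|P|$. We call $P$
generic if $\gamma_P$ is, and \textbf{tame} if $\gamma_P(s)=\gamma_P(t)$ for only
finitely many pairs $s\neq t$. For tame $P$ we have $\gamma_P\in\Lambda_*$.

\begin{lem}\label{l:position}
The non-tame elements of $V_n$ form an $O(2)$-invariant semialgebraic set of
codimension at least $4$. The generic elements are dense, and their number of double
points is bounded in terms of $n$.
\end{lem}

\begin{proof}
The sets $\{(s,t)\mid s\neq t,\ \gamma_P(s)=\gamma_P(t)\}$ form a semialgebraic
family. Hence tameness is a semialgebraic condition, the finite members of the
family have bounded cardinality, and the infinite ones contain an arc. The analytic
loop $\gamma_P$ is constant or finite-to-one. So, if $P$ is not tame, there are eight
distinct parameters $s_1,t_1,\dots,s_4,t_4$, with rational $s_i$, such that
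$\gamma_P(s_i)=\gamma_P(t_i)$. The values of $P$ at eight points can be varied
independently. For each of the countably many choices of the $s_i$, we thus have
eight independent conditions and four free parameters $t_i$, which gives codimension
at least 4. Likewise, a zero of $\dot\gamma_P$, a self-tangency and a triple point
impose $2$, $3$ and $4$ independent conditions with $1$, $2$ and $3$ free parameters
respectively, so they occur only on a null set.
\end{proof}

\begin{lem}\label{l:continuity}
Let $G$ be a Hausdorff abelian topological group in which $g+g=0$ for all $g$, and
let $H:\WW^{<a}\to G$ be continuous. The function
\[
\Sigma_H(P)=\sum_{\tau\text{ resolution of }\gamma_P}H(\tau),
\]
defined for generic $P\in V_n$ with $L(\gamma_P)<a$, extends to a continuous
$O(2)$-invariant function on the set of tame $P\in V_n$ with $L(\gamma_P)<a$.
\end{lem}

\begin{proof}
Let $P$ be tame, and let $P_j\to P$ be generic. Since generic elements are dense and
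$G$ is a regular space, it suffices to show that $\Sigma_H(P_j)$ has a limit that
does not depend on the sequence.

Call $t\in S^1$ singular if $\dot\gamma_P(t)=0$ or $\gamma_P(t)$ is a multiple
point. There are finitely many singular parameters. By analyticity, their images are
the centers of small disjoint disks $D_i$ such that $\gamma_P$ is transverse to
$\partial D_i$, and each component of $\gamma_P^{-1}(D_i)$ is an interval containing
exactly one singular parameter. By $C^1$-convergence, the parameters of the double
points of $\gamma_{P_j}$ accumulate only at singular parameters. For large $j$, the
loop $\gamma_{P_j}$ therefore consists of disjoint arcs outside the disks and of a
generic system of arcs in each $D_i$, with endpoints arranged and paired as for
$\gamma_P$.

Consider the collections $\mu=(\mu_i)$ of non-crossing pairings, one for each disk,
that join the outer arcs into a single closed curve. A resolution of $\gamma_{P_j}$
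amounts to such a $\mu$, which we call its type, together with a state in each $D_i$
that has no closed component and induces $\mu_i$. The number of resolutions of type
$\mu$ is bounded by Lemma~\ref{l:position}, and its parity $n_\mu$ depends only on
$P$ and $\mu$ by Lemma~\ref{l:bracket}.

Let $\tau_\mu\in\WW^{<a}$ be the constant speed loop obtained by cutting $\gamma_P$
at the singular parameters and rejoining the pieces according to $\mu$. A resolution
of $\gamma_{P_j}$ of type $\mu$ consists of arcs that $C^1$-converge to these
pieces, traversed as in $\tau_\mu$, and of further arcs whose total length tends to
zero. With constant speed parametrizations, the velocities are bounded and converge
almost everywhere. Hence these resolutions converge to $\tau_\mu$ in $\LL$, and
$\Sigma_H(P_j)\to\sum_\mu n_\mu H(\tau_\mu)$.
\end{proof}

\section{Existence of three simple closed geodesics}\label{s:simple}

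\subsection{The coloring class}\label{ss:lambda}
A \textbf{coloring} of $\gamma\in\Lambda$ is a function
$\chi:S^2\setminus\gamma\to\{\pm1\}$ such that, for $x\neq x'$, we have
$\chi(x)=\chi(x')$ if and only if $\gamma$ has even winding number in
$S^2\setminus\{x,x'\}$. There are exactly two colorings $\pm\chi$, and they depend
only on the 1-cycle modulo 2 defined by $\gamma$. We normalize the area of $S^2$ to
be 1. Since $\gamma$ has zero area, dominated convergence shows that
\[
\kappa:\LL\to\PP,\qquad\kappa(\gamma)=[\chi],
\]
is a continuous map to the projective space $\PP$ of $L^2(S^2)$. The set
$\BB\subset\PP$ defined by $|\int\chi|\geq\frac12\|\chi\|_{L^2}$ is a contractible
closed ball. We fix $\rho>0$ such that $\kappa(\LL^{<2\rho})\subset\BB$. Let $w$ be
the generator of $H^1(\PP,\BB)\cong H^1(\PP)\cong\Z_2$, and set
\[
\lambda:=\kappa^*w\in H^1(\LL,\LL^{<\rho}).
\]
This is the class that detects sweepouts in Almgren's theory \cite{Alm}. We say that
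$\lambda^p$ is non-zero on a set $\UU\supset\LL^{<\rho}$ if its image in
$H^p(\UU,\LL^{<\rho})$ is non-zero.

The class $\lambda^3$ is non-zero. Indeed, the round circles
$\{x\mid\langle x,v\rangle=s\}$, for $(v,s)\in S^2\times[-1,1]$, have the colorings
$\mathrm{sign}(\langle\cdot,v\rangle-s)$. These define an odd map from $S^3$, the
suspension of $S^2$, to the unit sphere of $L^2(S^2)$. The quotient map
$\R\mathrm P^3\to\PP$ pulls back $w^3$ to the generator of $H^3(\R\mathrm P^3)$, and
it remains to excise a small ball around the point $s=\pm1$.

\begin{proof}[Proof of Theorem~\ref{t:transfer}]
By assumption, there are a finite polyhedral pair $(X,X_0)$ of dimension $p$ and a
map $\Phi:(X,X_0)\to(\LL^{<a},\LL^{<\rho})$ with $\Phi^*\lambda^p\neq0$. It is
covered by an equivariant map from a principal $O(2)$-bundle over $X$ to $\Lambda$.
Truncation of Fourier series is equivariant, and converges to the identity uniformly
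on compact subsets of $W^{1,2}(S^1,\R^3)$. After a small homotopy, $\Phi$ is thus
given by a section of the associated bundle with fiber $V_n$, for some $n\geq 4$.
Since $p<4$, Lemma~\ref{l:position} and general position allow us to assume that
$\Phi(z)=\gamma_{P_z}$, where $P_z$ is tame and depends continuously on $z$ modulo
$O(2)$. Choose $\rho'<\rho$ with $\Phi(X_0)\subset\LL^{<\rho'}$.

We now sum over the resolutions, in the spirit of Dold-Thom \cite{DT}. Let $K$ be an
Eilenberg-MacLane space $K(\Z_2,p)$ that is an abelian topological group of exponent
2; for instance, the realization of the standard simplicial $\Z_2$-vector space of
this homotopy type. Represent $w^p$ by a map $(\PP,\BB)\to(K,0)$, and let
$h:\LL\to K$ be its composition with $\kappa$. Then $h$ represents $\lambda^p$, and
$h(\tau)=h(\gamma)$ whenever $\tau$ is a resolution of $\gamma$.

Suppose that $\lambda^p$ vanishes on an open set $\UU\supset\LL^{<\rho}\cup\WW^{<a}$.
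Attach to $\UU$ a cone over $\LL^{<\rho}$, and extend $h$ by zero. The extension is
null-homotopic relative to the vertex. Using a cut-off function to push
$\LL^{<\rho'}$ up to the vertex, we obtain a continuous map
\[
H:\UU\to G:=C^0([0,1],K)
\]
such that $H(\gamma)$ is a path from $0$ to $h(\gamma)$, which is constant for
$\gamma\in\LL^{<\rho'}$. For generic $P$ with $L(\gamma_P)<a$, the number of
resolutions is odd. Therefore $\Sigma_H(P)$ is a path from $0$ to $h(\gamma_P)$,
constant if $L(\gamma_P)<\rho'$. By Lemma~\ref{l:continuity}, the same holds for
tame $P$. Hence $z\mapsto\Sigma_H(P_z)$ is a null-homotopy of $h\circ\Phi$ relative
to $X_0$, contradicting $\Phi^*\lambda^p\neq0$.
\end{proof}

\subsection{The min-max values}
For $p=1,2,3$ we set
\[
\ell_p:=\inf\{a>\rho\mid\lambda^p\text{ is non-zero on }\LL^{<a}\}.
\]
Then $2\rho\leq\ell_1\leq\ell_2\leq\ell_3<\infty$. Since cycles have compact support,
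$\lambda^p$ vanishes on $\LL^{<\ell_p}$. Let $\KK_p\subset\LL$ be the set of simple
closed geodesics of length $\ell_p$. By Lemma~\ref{l:simple}, it is compact in the
$C^1$ topology.

\begin{lem}\label{l:minmax}
For every open set $\NN\supset\KK_p$, the class $\lambda^p$ is non-zero on
$\LL^{<\ell_p}\cup\NN$. In particular $\KK_p\neq\varnothing$.
\end{lem}

\begin{proof}
We claim that the open set $\UU=\phi_1^{-1}(\LL^{<\ell_p}\cup\NN)$ contains
$\WW^{<a}$ for some $a>\ell_p$. If not, there are weakly simple loops $\gamma_j$ with
\[
\phi_1(\gamma_j)\notin\NN,\qquad
\ell_p^2\leq E(\phi_1(\gamma_j))\leq E(\gamma_j)\to\ell_p^2.
\]
Then $\int_0^1\|\nabla E(\phi_t(\gamma_j))\|^2\,dt\to0$. So these flow segments have
lengths tending to zero, and contain a Palais-Smale sequence. Along a subsequence,
$\gamma_j$ and $\phi_1(\gamma_j)$ converge to the same closed geodesic of length
$\ell_p$. It is weakly simple, hence belongs to $\KK_p\subset\NN$, a contradiction.

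By Theorem~\ref{t:transfer}, $\lambda^p$ is non-zero on $\UU$. The lemma follows,
since $\phi_1$ is homotopic to the identity of the pair $(\LL,\LL^{<\rho})$.
\end{proof}

\begin{lem}\label{l:points}
If $\ell_q=\ell_p$ with $q<p$, then any $p-q$ points of $S^2$ lie on a common element
of $\KK_p$.
\end{lem}

\begin{proof}
Let $\NN_x\subset\LL$ be the open set of loops that miss the point $x$. On $\NN_x$
the map $\kappa$ lifts to the unit sphere, by the normalization $\chi(x)=1$. So the
image of $\lambda$ in $H^1(\NN_x)$ is zero. Since $\lambda^q$ vanishes on
$\LL^{<\ell_p}$, the cup product $\lambda^p$ vanishes on
$\LL^{<\ell_p}\cup\NN_{x_1}\cup\dots\cup\NN_{x_{p-q}}$. By Lemma~\ref{l:minmax}, the
sets $\NN_{x_i}$ do not cover $\KK_p$.
\end{proof}

We call a simple closed geodesic $\gamma$ of length $\ell$ \textbf{$p$-essential} if
the homomorphism $H_p(\NN,\NN^{<\ell})\to H_p(\LL,\LL^{<\ell})$ is non-zero for every
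neighborhood $\NN\subset\LL$ of $\gamma$.

\begin{lem}\label{l:essential}
If $\KK_p$ is finite, then one of its elements is $p$-essential.
\end{lem}

\begin{proof}
The class $\lambda^p$ comes from a class in $H^p(\LL,\LL^{<\ell_p})$. By
Lemma~\ref{l:minmax} and excision, the latter is non-zero in
$H^p(\NN,\NN^{<\ell_p})$ for every open $\NN\supset\KK_p$. Take for $\NN$ a disjoint
union of arbitrarily small neighborhoods of the elements of $\KK_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:LS}]
Each $\ell_p$ is the length of a simple closed geodesic. If $\ell_{p-1}=\ell_p$, the
elements of $\KK_p$ cover $S^2$ by Lemma~\ref{l:points}, and so there are infinitely
many of them. This gives three simple closed geodesics in every case, and proves (ii).

In case (i) we have $\ell_1=\ell_3$, so any two points $x\neq x'$ lie on an element
of $\KK_3$. Let $x'$ tend to $x$ along a given direction. By compactness, a
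subsequence of these geodesics $C^1$-converges to an element of $\KK_3$. Being
embedded, the limit is tangent to the given direction at $x$.

In case (iii) the sets $\KK_p$ are finite, and $\ell_1<\ell_2<\ell_3$. Let
$\gamma=\gamma_p\in\KK_p$ be $p$-essential, and $\ell=\ell_p$. The closed geodesics
near $\gamma$ are simple, so $\gamma$ is an isolated critical point in $\LL$. By the
usual deformation lemma at an isolated critical orbit \cite[Chapter~I]{Cha}, the
flow deforms a small pair $(\NN,\NN^{<\ell})$ into
$(\LL^{<\ell}\cup\{\gamma\},\LL^{<\ell})$. Thus
$H_p(\LL^{<\ell}\cup\{\gamma\},\LL^{<\ell})\neq0$. Near $\gamma$, the space $\Lambda$
is the product of an open subset of $\LL$ and of an interval along which $E$ is
constant. By excision and contraction of the interval, this group is $C_p(\gamma)$.
\end{proof}

\section{Critical point theory on spaces of polygons}\label{s:polygons}

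\subsection{The midpoint map}
Let $d$ be the Finsler distance, and let $r>0$ be less than half the injectivity
radius. A \textbf{segment} is a geodesic arc of length at most $r$. The compact space
\[
\Pi_N:=\{x=(x_i)_{i\in\Z_N}\mid d_i:=d(x_i,x_{i+1})\leq r\}
\]
of \textbf{polygons} embeds in $\Lambda$, by running through each segment
$x_ix_{i+1}$ in time $1/N$. We set
\[
\EE(x):=E(x)^{1/2}=\Big(N\sum_id_i^2\Big)^{1/2}\geq L(x).
\]
A polygon is \textbf{regular} if it is constant or a closed geodesic with equally
spaced vertices.

For $s\in[0,\frac12]$, let $M_s$ move each vertex $x_i$ by the fraction $s$ of the way
to $x_{i+1}$. The new edges have length at most $(1-s)d_i+sd_{i+1}$, so $M_s$ maps
$\Pi_N$ to itself and does not increase $\EE$. Birkhoff's midpoint map $M:=M_{1/2}$
preserves the value $\EE(x)$ only if $x$ has equal edges and no corners, that is, only
if $x$ is regular. This has two consequences.
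\begin{itemize}
\item[(M1)] Every limit point of an orbit $(M^jx)_{j\geq0}$ is regular.
\item[(M2)] If no closed geodesic has length in $[a,b]\subset(0,\infty)$, some iterate
of $M$ maps $\{\EE\leq b\}$ into $\{\EE<a\}$. Indeed, by (M1), the increasing open sets
$\{\EE\circ M^j<a\}$ cover the compact set $\{\EE\leq b\}$.
\end{itemize}

\subsection{Conjugate points}
Let $\gamma:\R/\ell\Z\to S^2$ be a simple closed geodesic with unit speed. After a
diffeomorphism, $\gamma$ is the equator. We use as coordinates the longitude
$\theta\in\R/\ell\Z$ and the height $y\in[-1,1]$, so that $\gamma(t)=(t,0)$. We take
$r$ so small that a segment with two distinct points on $\gamma$ is contained in
$\gamma$. Then each open or closed hemisphere contains all the segments whose
endpoints it contains.

The geodesics $C^1$-close to $\gamma$ are graphs $y=u(\theta)$ of solutions of a
second order differential equation. Its linearization at $u=0$ is the Jacobi equation
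\begin{equation}\label{e:Jacobi}
(\alpha u')'+\beta u=0,
\end{equation}
where $\alpha>0$ and $\beta$ are $\ell$-periodic, and the second variation of the
length is $\int(\alpha u'^2-\beta u^2)\,d\theta$. We say that $\gamma$ \textbf{has
conjugate points} if some non-trivial solution of \eqref{e:Jacobi} has two zeros in
$\R$. In that case, by periodicity and Sturm's separation theorem, there is $T>0$ such
that every solution has a zero in every interval of length $T$. We then denote by
$c(t)$ the first zero after $t$ of a non-trivial solution vanishing at $t$. The map
$c$ is an increasing homeomorphism of $\R$, and $c(t+\ell)=c(t)+\ell$.

\begin{lem}\label{l:conjugate}
Assume that $\gamma$ has conjugate points.
\begin{itemize}
\item[(i)] There is a positive $\ell$-periodic function with negative second variation.
Hence $\gamma$ can be shortened by pushing it slightly into either open hemisphere.
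\item[(ii)] Every unit speed geodesic $\zeta:[-T,T]\to S^2$ with $\zeta(0)$ close enough
to $\gamma$ intersects $\gamma$.
\end{itemize}
\end{lem}

\begin{proof}
The lowest periodic eigenvalue of $u\mapsto-(\alpha u')'-\beta u$ has a positive
eigenfunction. If this eigenvalue were non-negative, Sturm's comparison theorem would
force the eigenfunction to vanish somewhere. This proves (i).

If (ii) fails, there are geodesics $\zeta_j:[-T,T]\to S^2\setminus\gamma$ converging
to a geodesic that meets $\gamma$ at time 0 without crossing it. The limit runs along
$\gamma$, so the $\zeta_j$ are graphs of nowhere vanishing functions $u_j\to0$. Divide
$u_j$ by the norm of $(u_j,u_j')$ at a fixed point. A subsequence then converges to a
non-trivial solution of \eqref{e:Jacobi} that does not change sign on an open interval
of length $2T$. This is impossible, as its zeros are simple.
\end{proof}

\subsection{Mountain passes}
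Fix $n$ with $\ell/n<r/2$, and let $x_\gamma\in\Pi_n$ be the regular polygon with
vertices $\gamma(i\ell/n)$. The function $\EE$ is smooth near $x_\gamma$, and its
critical points there are the regular polygons.

\begin{lem}\label{l:wall}
Assume that $\gamma$ is 1-essential, has conjugate points, and is isolated among the
closed geodesics in $\LL$. Then there is a smooth function $f$ near $x_\gamma$ such
that $f(x_\gamma)=0$ and $\EE+f^2\geq\ell$, with equality only at regular polygons on
$\gamma$.
\end{lem}

\begin{proof}
Inscribing polygons, at equal steps of arclength, in the curves of
Lemma~\ref{l:conjugate}(i), we see that the Hessian of $\EE$ at $x_\gamma$ has a negative
direction. So $x_\gamma$ is the center of a small coordinate box $Q=[-b,b]\times D$,
with $D$ an open ball, on which $\partial_t^2\EE(t,v)<0$, $\EE(\pm b,v)<\ell$, and
$\EE(\cdot,v)$ attains its maximum at an interior point $t(v)$ depending smoothly on $v$.

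We claim that $\EE(t(v),v)\geq\ell$ for all $v\in D$. By concavity, every point of
$Q^{<\ell}$ is joined within $Q^{<\ell}$ to one of the two faces $t=\pm b$. If the claim
failed at $v$, the line $[-b,b]\times\{v\}$ would join the two faces. Then $Q^{<\ell}$
would be path-connected, and $H_1(Q,Q^{<\ell})=0$. Now lift a small neighborhood
$\NN\subset\LL$ of $\gamma$ to $\Lambda$ by a local section. Replace the arcs of each
loop over the intervals $[i/n,(i+s)/n]$ with segments, and let $s$ go from 0 to 1. This
deforms $\NN$ into $Q$, within $\Lambda_*$ and without increasing $E$. Hence
$H_1(\NN,\NN^{<\ell})\to H_1(\LL,\LL^{<\ell})$ factors through $H_1(Q,Q^{<\ell})$, which
therefore cannot vanish.

If $\EE(t(v),v)=\ell$, then $v$ minimizes this function, so $(t(v),v)$ is a critical
point of $\EE$ and thus a regular polygon on $\gamma$. Since
$\EE(t,v)\geq\EE(t(v),v)-C(t-t(v))^2$ for some $C>0$, we can take
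$f=\sqrt{2C}\,(t-t(v))$.
\end{proof}

\section{Existence of infinitely many closed geodesics}\label{s:infinite}

Throughout this section $\gamma$ is a simple closed geodesic of length $\ell$, and we
keep the notation of Section~\ref{s:polygons}.

\subsection{Birkhoff maps with twist}
We say that $\gamma$ \textbf{has a Birkhoff map} if it has conjugate points, and every
geodesic that leaves $\gamma$ transversely meets it again. We use the Poincar\'e-Birkhoff
theorem in the following form \cite{BN}: if an area preserving homeomorphism of a closed
annulus preserves both boundary circles, then any lift to the universal cover that moves
the two boundary lines in opposite directions has a fixed point. The next argument is
Birkhoff's \cite{Bir}.

\begin{thm}\label{t:twist}
If $\gamma$ has a Birkhoff map and $c(c(t))\neq t+\ell$ for all $t$, then there are
infinitely many closed geodesics.
\end{thm}

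\begin{proof}
Let $A_\pm$ be the closed annulus of unit vectors $v$ based on $\gamma$ with
$\pm dy(v)\geq0$. Identify the upper hemisphere with the unit disk in such a way that
$\gamma(t)=e^{2\pi it/\ell}$. A vector $v\in A_+$ is determined by its base point
$\gamma(t)$ and its Euclidean angle $\varphi\in[0,\pi]$ with $\dot\gamma(t)$. Let
$\zeta_v$ be the geodesic with initial velocity $v$. The function
\[
(\sigma,t,\varphi)\mapsto\frac{y(\zeta_v(\sigma))}{\sigma\sin\varphi}
\]
extends smoothly to $\sigma=0$, where it is positive, and to $\varphi\in\{0,\pi\}$, where
it is a non-trivial solution of \eqref{e:Jacobi}, evaluated at $t\pm\sigma$ and divided by
$\sigma$. All its zeros in $\sigma$ are simple. So its first positive zero $\sigma(v)$ is
continuous on $A_+$, and we obtain a continuous map $\psi_+:A_+\to A_-$,
$\psi_+(v)=\dot\zeta_v(\sigma(v))$. Its inverse is $v\mapsto-\psi_+(-v)$.

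Let $\omega(v)$ be the total Euclidean turning angle of $\zeta_v|_{[0,\sigma(v)]}$, and let
$-\varphi'\in[-\pi,0]$ be the angle from $\dot\gamma$ to $\psi_+(v)$. The base point of
$\psi_+(v)$ is $\gamma(t')$, where
\[
t'=t+\tfrac{\ell}{2\pi}\big(\omega(v)+\varphi+\varphi'\big).
\]
This formula defines a continuous lift of $\psi_+$. It gives $t'=c(t)$ for $\varphi=0$, and
$t'=c^{-1}(t)+\ell$ for $\varphi=\pi$. The same applies to the map $\psi_-:A_-\to A_+$ of the
lower hemisphere. Composing the two lifts and translating by $-\ell$, we get a lift $\Psi$
of $\psi=\psi_-\circ\psi_+$ that acts on the two boundary lines by the mutually inverse maps
\[
t\mapsto c(c(t))-\ell,\qquad t\mapsto c^{-1}(c^{-1}(t))+\ell.
\]
By assumption, these move all points in opposite directions.

The geodesic flow is the Reeb flow of the form $F_v\,dx$, whose restriction to $A_+$ is
$s\,dt$ with $s=F_v(\gamma(t),v)\dot\gamma(t)$. By strict convexity, $(t,s)$ identifies $A_+$
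homeomorphically with $\R/\ell\Z\times[-1,1]$, and diffeomorphically in the interior. The
return map $\psi$ preserves $ds\wedge dt$. For all large $q$, the map $\Psi^q$ followed by the
translation by $-\ell$ still moves the boundary lines in opposite directions, and so has a
fixed point. This is a periodic point of $\psi$ of rotation number $1/q$, hence of minimal
period $q$. It gives a prime closed geodesic that crosses $\gamma$ exactly $2q$ times.
\end{proof}

\subsection{Hingston's second theorem}
For Riemannian metrics, the next statement is a case of the main theorem of \cite{Hin97}, from
which we take the strategy of finding closed geodesics slightly shorter than the high
iterates of $\gamma$.

\begin{thm}\label{t:Hingston}
If $\gamma$ is 1-essential, has conjugate points, and $c(c(t))=t+\ell$ for some $t$, then
there are infinitely many closed geodesics.
\end{thm}

\begin{proof}
We shift the parameter so that $c(c(0))=\ell$, and assume by contradiction that there are
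finitely many closed geodesics. In particular, Lemma~\ref{l:wall} applies. We shall prove:
\begin{equation}\label{e:goal}
\begin{gathered}
\text{for each $\epsilon>0$ and all large odd $m$,}\\
\text{some closed geodesic has length in $[m\ell-\epsilon,m\ell)$.}
\end{gathered}
\end{equation}
This suffices. Indeed, let $a_1,\dots,a_h$ be the lengths of the prime closed geodesics. If
$\epsilon$ is small, the intervals in \eqref{e:goal} contain no multiple of an $a_i$
commensurable with $\ell$, and $\epsilon<\mathrm{dist}(j\ell,a_i\Z)$ for all other $a_i$ and
$1\leq j\leq2h$. Among $h+1$ consecutive large odd integers, two, say $m<m'$, have intervals
containing multiples of the same $a_i$. Then $\mathrm{dist}((m'-m)\ell,a_i\Z)<\epsilon$, a
contradiction.

\smallskip
\emph{Step 1: one turn around $\gamma$.}
Set $e=\ell/n$, $k=4n$, and $\theta_i=(i+\frac12)\ell/k$. For $u=(u_0,\dots,u_k)$ with small
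maximum norm $|u|$, let $S(u)$ be the length of the broken geodesic with vertices
$(\theta_i,u_i)$. Put
\[
\delta(u)=u_k-u_0,\qquad\bar u=(u_0,\dots,u_{k-1},u_0).
\]
Divide the closed broken geodesic defined by $\bar u$ into $n$ arcs of equal length, starting
on the meridian $\theta=0$. The division points form a polygon $x(u)\in\Pi_n$ with
$x(0)=x_\gamma$ and $\EE(x(u))\leq S(\bar u)$. It depends smoothly on $u$, since the division
points stay away from the corners. We write $f(u)$ for $f(x(u))$. By Lemma~\ref{l:wall},
\[
g(u):=S(\bar u)+f(u)^2-\ell\geq0.
\]
Equality forces $x(u)$ to be regular on $\gamma$ and $S(\bar u)=\ell$, and thus $\bar u=0$.
Moreover, by the mean value theorem, there are constants $b,C>0$ such that, for $|u|\leq b$,
\begin{equation}\label{e:turn}
S(u)\geq\ell+g(u)-f(u)^2+\partial_{u_k}S(0)\,\delta(u)-C|\delta(u)|\,|u|.
\end{equation}

\smallskip
\emph{Step 2: many turns.}
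Let $m\geq3$ be odd, and $N=mn$. Let $\OO$ be the open set of $N$-gons in the $m$-fold cover
$\R/m\ell\Z\times(-1,1)$ whose vertices have heights in $(-b',b')$, and longitudes increasing
by amounts in $(\frac34e,\frac54e)$ that add up to $m\ell$. We fix $b'$ small, independently of
$m$, so that the compact closure $\overline\OO$ projects to $\Pi_N$, and each
$x\in\overline\OO$ is the graph of a function $\R/m\ell\Z\to[-b,b]$. For $j=1,\dots,m$, let
$u^j$ be the vector of its values at $\theta_{(j-1)k},\dots,\theta_{jk}$. Since
$\sum_j\delta(u^j)=0$, inequality \eqref{e:turn} gives
\begin{equation}\label{e:turns}
L(x)-m\ell\geq\sum_{j=1}^m\Big(g(u^j)-f(u^j)^2-C|\delta(u^j)|\,|u^j|\Big).
\end{equation}
We define a continuous map $\Theta:\overline\OO\to\R^{2m-1}$ and a vector $\xi\in\R^{2m-1}$ by
\begin{align*}
\Theta(x)&=\big(f(u^1),\dots,f(u^m);\,\delta(u^1),\dots,\delta(u^{m-1})\big),\\
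\xi&=\tfrac1m\,(0,\dots,0;\,1,\dots,1,-1,\dots,-1),
\end{align*}
where $1$ and $-1$ each occur $(m-1)/2$ times. Let
\[
Z_m=\big\{(x,s)\in\overline\OO\times[0,1]\ \big|\ \Theta(x)=s\xi,\ \EE(x)\leq m\ell\big\}.
\]
We claim that, for large $m$,
\begin{equation}\label{e:interior}
x\in\OO,\quad s<1,\quad\EE(x)>m\ell-\epsilon\qquad\text{for all }(x,s)\in Z_m.
\end{equation}

The limits below are taken as $m\to\infty$, and are uniform on $Z_m$. Let $\nu$ be the average
of the numbers $|u^j|$. On $Z_m$ we have $f(u^j)=0$ and $|\delta(u^j)|\leq1/m$, so
\eqref{e:turns} yields
\[
0\geq L(x)-m\ell\geq\sum_jg(u^j)-C\nu.
\]
Given $\eta>0$ and $m>2/\eta$, the inequality $|u^j|\geq\eta$ implies $|\bar u^j|\geq\eta/2$,
and so $g(u^j)\geq g_\eta$ for a constant $g_\eta>0$. This can happen for at most $Cb/g_\eta$
indices $j$. Hence $\nu\to0$. It follows that $m\ell-L(x)\to0$ and $\sum_jg(u^j)\to0$, and
therefore $\max_j|u^j|\to0$. Summing the first $(m-1)/2$ increments $\delta(u^j)=s/m$, we get
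$s\to0$. Every edge of $x$ meets two consecutive meridians $\theta_i$, so the edges become
$C^1$-close to the equator. Their lengths tend to $e$, because
\[
\sum_i(d_i-e)^2=\tfrac1N\EE(x)^2-2eL(x)+Ne^2\leq2e\big(m\ell-L(x)\big)\to0.
\]
Thus the heights of the vertices tend to $0$, and the increments of their longitudes tend to
$e$. This proves \eqref{e:interior}.

\smallskip
\emph{Step 3: the degree count.}
Fix an odd $m$ for which \eqref{e:interior} holds, and let $x_*\in\Pi_N$ be the regular polygon
with vertices $\gamma(ie)$. There are $2m-1$ parameters conjugate to $0$ in $(0,m\ell)$. By the
Morse index theorem, the Hessian of $\EE$ at $x_*$ is negative definite on a subspace of
dimension $2m-1$. So there is a smooth map $\Phi$ from a small closed ball $D\subset\R^{2m-1}$
to $\Pi_N$ with $\Phi(0)=x_*$ and $\EE(\Phi(z))\leq m\ell-|z|^2$. The polygon $x_*$ has $m$
lifts to $\OO$. At each of them $\Theta$ vanishes, and is smooth because the vertices avoid the
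meridians $\theta_i$. Along the corresponding local lift of $\Phi$, inequality \eqref{e:turns}
gives
\[
|z|^2\leq C'\big(|\Theta|^2+|\Theta|\,|z|\big).
\]
Hence $z=0$ is a non-degenerate zero of $\Theta$ along each of these lifts.

Suppose that no closed geodesic has length in $[m\ell-\epsilon,m\ell)$. By (M2) and the
homotopies $M_s$, we can extend $\Phi$ continuously to a larger ball, still called $D$, so that
$\EE\circ\Phi<m\ell$ away from the origin and $\EE\circ\Phi<m\ell-\epsilon$ on $\partial D$.
Consider the compact space
\[
\Omega=\{(z,x)\in D\times\overline\OO\mid x\text{ projects to }\Phi(z)\}.
\]
Its open subset $\Omega'$ where $z\notin\partial D$ and $x\in\OO$ is a covering of an open subset
of $\R^{2m-1}$. By \eqref{e:interior}, the maps $(z,x)\mapsto\Theta(x)-s\xi$, for $s\in[0,1]$,
have no zeros on $\Omega\setminus\Omega'$. So they all have the same degree modulo 2 at the
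origin. For $s=1$ there are no zeros, again by \eqref{e:interior}. For $s=0$, a zero satisfies
$\EE(x)\geq L(x)\geq m\ell$ by \eqref{e:turns}, and thus $z=0$. There are then exactly $m$ zeros,
all non-degenerate. As $m$ is odd, this is a contradiction, and \eqref{e:goal} follows.
\end{proof}

\subsection{Bangert's theorem}
Bangert \cite{Ban} showed that a simple closed geodesic without conjugate points on a Riemannian
2-sphere forces infinitely many closed geodesics. We prove a more precise statement. It is in
the spirit of Angenent's theorem on satellites \cite{Ang05}, from which we borrow the idea of
controlling the number of crossings with $\gamma$ along a shortening process.

\begin{thm}\label{t:square}
If $\gamma$ has no conjugate points, there are arbitrarily long closed geodesics that cross
$\gamma$ exactly twice. These are prime, so there are infinitely many closed geodesics.
\end{thm}

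\begin{proof}
Suppose that all closed geodesics crossing $\gamma$ exactly twice are shorter than some $R>0$.
Choose $m\geq2$ such that every loop that winds $m$ times around the band $\{|y|<\frac12\}$ is
longer than $R$. Let $\gamma^\pm_s$, $s\in[0,1]$, be a homotopy of loops based at $\gamma(0)$,
from the constant loop to $\gamma$, in the hemisphere $\{\pm y\geq0\}$. For a large $N$, let
$x(s,t)\in\Pi_N$ be the polygon obtained by evaluating the concatenation
\[
\gamma^{m-2}*\gamma_s^+*\gamma_t^-,\qquad(s,t)\in[0,1]^2,
\]
at the times $i/N$. We consider three open subsets of $\Pi_N$:
\[
U_0=\{\EE<R\},\qquad U_\pm=\big\{x\ \big|\ \pm y>-\tfrac12\text{ along }x\big\}.
\]
We claim that, for large $j$, all the polygons $M^jx(s,t)$ lie in $U:=U_0\cup U_+\cup U_-$. By
compactness, it suffices to show that each orbit $(M^jx(s,t))_{j\geq0}$ has a limit point in an
open subset of $U$ that $M$ maps into itself.

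No polygon $x(s,t)$ has four vertices, in cyclic order, whose heights are alternately positive
and negative. This property is closed. It is also preserved by $M$, because a midpoint in an open
hemisphere has an endpoint of its edge in that hemisphere. A regular polygon not contained in
$\gamma$ has a vertex strictly between any two consecutive crossings with $\gamma$. By (M1), a
limit point of our orbit is therefore constant, or crosses $\gamma$ exactly twice, or is disjoint
from $\gamma$, or runs $q\geq1$ times along $\gamma$. In the first two cases it lies in $U_0$. In
the third it lies in the set $U_1$ of polygons disjoint from $\gamma$. Both sets are open,
contained in $U$, and mapped into themselves by $M$.

In the last case, let $\Gamma$ be the compact $M$-invariant set of regular polygons that run $q$
times along $\gamma$. There are no conjugate points, so Jacobi's sufficient condition applies: in
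the universal cover of the band, every compact arc of the equator is the unique shortest curve
joining its endpoints within some neighborhood of that arc. We apply this to an arc of length
$(q+3)\ell$, and note that its subarcs inherit the property with the same neighborhood. Hence
$\Gamma$ has a compact neighborhood $Q\subset U$ such that $\EE>q\ell$ on
$Q\setminus(\Gamma\cup U_1)$. Choose an open neighborhood $Q'\subset Q$ of $\Gamma$ with
$M(Q')\subset Q$, and then $a>q\ell$ such that $\EE\geq a$ on the compact set
$Q\setminus(Q'\cup U_1)$. The open set $U_1\cup(Q'\cap\{\EE<a\})\subset U$ contains $\Gamma$ and
is mapped into itself by $M$. This proves the claim.

Fix a large $j$, and let $V_0,V_+,V_-$ be the preimages of $U_0,U_+,U_-$ under
$(s,t)\mapsto M^jx(s,t)$. They form an open cover of the square. Let $W\subset V_+\cap V_-$ be the
set where the polygon winds $m$ times around the band. It is open and closed in $V_+\cap V_-$, and
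disjoint from $V_0$ by the choice of $m$. We can thus glue trivial double covers of $V_0,V_+,V_-$,
exchanging the sheets over $W$ and nowhere else. The sides $t\in\{0,1\}$ of the square lie in
$V_+$, and the sides $s\in\{0,1\}$ lie in $V_-$, since $M$ preserves the closed hemispheres. The
polygons at the four corners lie on $\gamma$, with winding numbers $m-2$, $m-1$, $m-1$, $m$. So
exactly one corner lies in $W$, and the double cover is non-trivial along the boundary. This is
impossible, since the square is simply connected.
\end{proof}

The last ingredient is also due to Bangert \cite{Ban} in the Riemannian case. We follow his
minimization argument, as does \cite{DMMS}.

\begin{prop}\label{p:return}
If all simple closed geodesics have conjugate points, then they all have a Birkhoff map.
\end{prop}

\begin{proof}
Suppose that a geodesic ray leaves $K_0:=\gamma$ and never meets it again. The set $K_1$ of its
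limit points is compact, connected, and a union of complete geodesics. It is disjoint from $K_0$
by Lemma~\ref{l:conjugate}(ii). Set $Y=S^2\setminus(K_0\cup K_1)$.

If $\zeta:[0,1]\to Y$ is a path of length at most $r$, all the segments from $\zeta(0)$ to
$\zeta(t)$ lie in $Y$. Otherwise, the first of them to leave $Y$ would meet, at an interior point,
a complete geodesic contained in $K_0\cup K_1$. A tangency would force $\zeta(0)\notin Y$, and a
transverse intersection would persist for smaller $t$. Consequently $\zeta$ is homotopic in $Y$,
with fixed endpoints, to a segment.

Fix points $q_i\in K_i$, and call a loop in $Y$ admissible if it is non-contractible in
$S^2\setminus\{q_0,q_1\}$. Such loops exist near $\gamma$, and the infimum $a$ of their lengths is
at least $r$. Take a minimizing sequence $\eta_j$ with constant speed. We can assume each $\eta_j$
embedded, by making it generic and passing to an admissible subloop. A subsequence converges
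uniformly to a loop $\eta$. Replacing a short arc of $\eta_j$ with a segment preserves
admissibility, and so saves a length of at most $L(\eta_j)-a\to0$. Hence $\eta$ is locally
minimizing, and is a closed geodesic of length $a$. It is simple by Lemma~\ref{l:simple}, so it has
conjugate points.

No geodesic in $K_i$ crosses $\eta$ transversely, since it would then meet $\eta_j$ for large $j$.
By Lemma~\ref{l:conjugate}(ii), the points of $K_i$ close to $\eta$ therefore lie on $\eta$. Being
connected, $K_i$ is equal to $\eta$ or disjoint from it. If both $K_i$ are disjoint from $\eta$, then
$\eta$ separates them, as the $\eta_j$ do, and we push it to either side. If one of them equals
$\eta$, we push $\eta$ to the side that contains the other one. In both cases
Lemma~\ref{l:conjugate}(i) provides an admissible loop shorter than $a$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:infinite}]
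Suppose that there are only finitely many geometrically distinct closed geodesics. By
Theorem~\ref{t:square}, all the simple ones have conjugate points, and by
Proposition~\ref{p:return} they have Birkhoff maps. By Lemma~\ref{l:essential}, one of them,
$\gamma$, is 1-essential. If the equation $c(c(t))=t+\ell$ has no solution,
Theorem~\ref{t:twist} applies to $\gamma$. If it has one, Theorem~\ref{t:Hingston} applies.
Either way we reach a contradiction.
\end{proof}

\end{document}
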